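\documentclass[11pt]{article}
\usepackage{amssymb,amsmath}
\usepackage[margin=1.2in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}\medskip}

\def\essinf{\operatorname*{ess\,inf}}
\def\esssup{\operatorname*{ess\,sup}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Hs}{\mathbb{H}^2}
\newcommand{\Ss}{\mathbb{S}^2}
\newcommand{\Ls}{\mathbb{L}}
\newcommand{\ep}{\varepsilon}

\begin{document}

\title{Converse comparison without normalization: BSDEs, BSVIEs, and fully-dynamic risk measures}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
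Di Nunno and Rosazza Gianin proved that two cash-invariant backward stochastic Volterra integral equations (BSVIEs) with ordered solutions have ordered drivers, provided the drivers are {\it normalized}. Without normalization this is false. We find the necessary and sufficient condition that replaces it: the drivers are ordered after translation by an It\^o process vanishing at both ends of the time interval. We then treat arbitrary Lipschitz backward stochastic differential equations (BSDEs), with neither normalization nor cash-invariance. Their initial values are ordered if and only if the drivers are ordered after smooth {\it concave} changes of variable, with an arbitrarily small loss at the initial time. They are equal if and only if the drivers differ by an {\it affine} change of variable. We extend the comparison results to BSVIEs whose driver depends on the solution, and obtain exact criteria for sub time-consistency and h-longevity.
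\end{abstract}

\section{Introduction}

When two models assess the same positions, one would like to read from their coefficients whether one is always more prudent than the other. For risk measures generated by backward equations it suffices that the drivers be ordered, and a {\it converse comparison theorem} asserts that this is also necessary. The question arises within a single model too. A fully-dynamic risk measure~\cite{BD} is indexed by an evaluation time and a horizon. Its {\it sub time-consistency} and {\it h-longevity}, studied by Di Nunno and Rosazza Gianin~\cite{DR}, are both inequalities between two evaluations of the same position.

Following Yong~\cite{Yong}, the paper~\cite{DR} considers risk measures generated by the BSVIE
\begin{equation}\label{eq:simple}
Y_t^X=X+\int_t^T g(t,s,Z(t,s))\,ds-\int_t^T Z(t,s)\,dB_s .
\end{equation}
Its converse comparison theorem \cite[Theorem 23 b)]{DR} says that, if $Y^{1,X}_t\le Y^{2,X}_t$ for all $t$ and $X$, then $g_1\le g_2$, under the {\it normalization} $g_i(t,s,0)=0$. (Part a) of that theorem assumes instead that auxiliary BSDEs are ordered at all intermediate times.) By \cite[Proposition 20]{DR}, normalization means that the evaluation does not depend on the horizon. Thus it excludes exactly those equations~\eqref{eq:simple} that account for horizon risk.

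The difficulty is that $g(t,\cdot,\cdot)$ is observed only at the time $t$, so that two BSDEs must be compared from their initial values alone. For normalized BSDEs this problem goes back to Chen~\cite{Chen}, Briand et al.~\cite{BCHMP} and Coquet et al.~\cite{CHMP}, see also Jiang~\cite{Jiang}. Shi, Fan and Jiang~\cite{SFJ} recently settled it for all normalized Lipschitz drivers. They also show by example that the conclusion fails without normalization. In that case they recover uniqueness of the driver, though not comparison, when the initial values are known for all stopping-time horizons. We know of no earlier criterion for a fixed horizon without normalization.

We show that the converse comparison theorem then holds {\it up to a change of variable}. In the cash-invariant case, the largest difference between two evaluations is computed from a BSDE whose driver is the deconvolution of the two drivers. It follows that the evaluations are ordered exactly when the drivers are ordered after a translation (Theorem~\ref{th:cash}). For general Lipschitz drivers, translations must be replaced by concave maps (Theorem~\ref{th:concave}), and affine maps describe the case of equality (Theorem~\ref{th:affine}). The drivers may be random, non-convex, and merely measurable in time.

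These results lead to our main statement for BSVIEs, Theorem~\ref{th:main}. It removes normalization from the theorem of~\cite{DR}, and it also deals with drivers depending on $Y_s$. Finally, we characterize sub time-consistency and h-longevity for families of cash-invariant BSVIEs. For a single BSDE, h-longevity was characterized in \cite[Theorem 5]{DR2}. We also find that the monotonicity conditions in \cite[Theorems 15 and 22]{DR} are not necessary for sub time-consistency when the drivers are not normalized.

\section{Backward equations and supersolutions}

Let $B$ be a $d$-dimensional Brownian motion on $(\Omega,\F,P)$ with augmented filtration $(\F_r)_{r\le T}$. Fix $t<T$ and $C>0$. Until Section~\ref{sec:V}, processes and stopping times live on $[t,T]$. We write $\Hs$ for the progressive processes with $E\int|Z_s|^2ds<\infty$, $\Ls$ for those with $\int|k_s|ds\in L^2$, and $\Ss$ for the optional processes with $\sup_r|Y_r|\in L^2$. A {\it standard driver} is a progressive field $f(s,y,z)$ such that $f(\cdot,0,0)\in\Ls$ and
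$$|f(s,y,z)-f(s,y',z')|\le C(|y-y'|+|z-z'|).$$
Relations between drivers are understood $dP\times ds$-a.e.

For stopping times $\sigma\le\tau$ and $X\in L^2(\F_\tau)$, let $\cE^f_{\sigma\tau}(X)$ be the value at $\sigma$ of the solution of $dY_s=-f(s,Y_s,Z_s)ds+Z_sdB_s$, $Y_\tau=X$. We use freely the comparison, stability and locality properties of these operators, see~\cite{EKPQ}. We also use the linearization formula: for $k\in\Ls$,
\begin{equation}\label{eq:lin}
\cE^f_{\sigma\tau}(X)-\cE^{f-k}_{\sigma\tau}(X')=E_Q\Big[\Gamma_\tau(X-X')+\int_\sigma^\tau\Gamma_sk_s\,ds\,\Big|\,\F_\sigma\Big].
\end{equation}
Here $\Gamma_s=\exp\int_\sigma^sp_r\,dr$ and $dQ/dP$ is the stochastic exponential of $\int_\sigma^\cdot q_r\,dB_r$, for some processes with $|p|,|q|\le C$. Every such $Q$ agrees with $P$ on $\F_\sigma$ and satisfies
\begin{equation}\label{eq:Q}
E_Q|X|\le e^{C^2T/2}\|X\|_{L^2},\qquad P(A)\le e^{C^2T/2}Q(A)^{1/2}.
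\end{equation}

We need supersolutions for which square integrability is required only from below.

\begin{definition}
An \emph{$f$-supersolution} is a c\`adl\`ag adapted process $V$ with $V_t\in L^2$, $\sup_rV_r^-\in L^2$ and
\begin{equation}\label{eq:super}
V_r=V_t-\int_t^rf(s,V_s,\zeta_s)\,ds-K_r+\int_t^r\zeta_s\,dB_s,
\end{equation}
where $K$ is nondecreasing and $\int_t^T|\zeta_s|^2ds<\infty$ a.s.
\end{definition}

It\^o's formula for $V^2$, with $K$ expressed through~\eqref{eq:super}, gives after localization the usual estimate
\begin{equation}\label{eq:apriori}
E\int_t^\tau|\zeta_s|^2ds\le c(C,T)\,E\Big[\sup_{r\le\tau}|V_r|^2+\Big(\int_t^T|f(s,0,0)|ds\Big)^2\Big]
\end{equation}
for every stopping time $\tau$.

We shall quote the nonlinear Mertens decomposition, see \cite[Theorem 3.1]{BPT} and \cite[Theorem 5.2]{GIOOQ}. It says that, if $V\in\Ss$ and $\cE^f_{\sigma\tau}(V_\tau)\le V_\sigma$ for all $\sigma\le\tau$, then~\eqref{eq:super} holds with $\zeta\in\Hs$ and with $K$ nondecreasing, though not necessarily right-continuous. (Adding $\int_t^\cdot f(s,0,0)ds$ to $V$ reduces our setting to the one with $f(\cdot,0,0)\in\Hs$.)

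\begin{proposition}\label{prop:super}
a) If $V$ is an $f$-supersolution and $V_T=X\in L^2$, then $V_r\ge\cE^f_{rT}(X)$ for all $r$. If equality holds a.s.\ at $r=t$, it holds for all $r$.

\noindent b) Let $V=\sup_{k\ge1}V^k$, with $V^k\in\Ss$ continuous and $V_t\in L^2$. Suppose that $\cE^f_{\sigma\tau}(X)\le V_\sigma$ whenever $\sigma\le\tau$, $X\in L^2(\F_\tau)$ and $X\le V_\tau$. Then $V$ is finite and is an $f$-supersolution.
\end{proposition}

\begin{proof}
a) By linearization, $\Gamma(V-\cE^f_{\cdot T}(X))$ is a local $Q$-supermartingale. It is bounded below by a $Q$-integrable variable, so it is a supermartingale. Its final value is $0$, which gives both claims.

b) Let $S^n$ solve $dS^n_r=-f(r,S^n_r,0)dr$, $S^n_t=n$. Then $S^n-S^0\ge ne^{-CT}$. The process $V\wedge S^n$ is in $\Ss$ and satisfies the hypothesis of the Mertens decomposition. Hence its right limits exist and do not exceed its values. As its paths are lower semicontinuous, it is right-continuous, and so it is an $f$-supersolution.

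Let $A_n$ be the event that $V_r\ge S^n_r$ for some $r$. Let $\sigma_n$ be the first such time, with $\sigma_n=T$ outside $A_n$. For $X_n=(V\wedge S^n)_{\sigma_n}$ we have
$$X_n-S^0_{\sigma_n}\ge ne^{-CT}1_{A_n}-\sup_r|V^1_r-S^0_r|,\qquad \cE^f_{t\sigma_n}(X_n)-\cE^f_{t\sigma_n}(S^0_{\sigma_n})\le V_t .$$
By~\eqref{eq:lin} and~\eqref{eq:Q}, $P(A_n)=O(n^{-1/2})$. The events $A_n$ decrease, so a.s.\ $V=V\wedge S^n$ on $[t,T]$ for all large $n$. The decompositions of the processes $V\wedge S^n$ therefore patch together to give~\eqref{eq:super}.
\end{proof}

\section{Converse comparison for BSDEs}

Throughout this section $f$ and $g$ are standard drivers. We write $\cE^f_{tT}\le\cE^g_{tT}$ if this inequality holds a.s.\ for every $X\in L^2(\F_T)$.

\subsection{The cash-invariant case}

Suppose that $f$ and $g$ do not depend on $y$. Their {\it deconvolution} is
$$(f\ominus g)(s,z)\triangleq\sup_{z'\in\R^d}\{f(s,z+z')-g(s,z')\}\in(-\infty,+\infty].$$
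This operation of convex analysis is the counterpart of inf-convolution, which Barrieu and El Karoui~\cite{BEK} applied to drivers. Since $f\ominus g$ need not be integrable, we choose a dense sequence $z_1=0,z_2,\dots$ in $\R^d$ and set
$$h_n(s,z)\triangleq\max_{k\le n}\{f(s,z+z_k)-g(s,z_k)\},\qquad \cE^{f\ominus g}_{tT}(\theta)\triangleq\sup_n\cE^{h_n}_{tT}(\theta).$$
The $h_n$ are standard drivers increasing to $f\ominus g$. If $f\ominus g$ is itself standard, stability shows that $\cE^{f\ominus g}$ has its usual meaning.

\begin{definition}
A \emph{bridge} is a process with $d\beta_s=-a_s\,ds+W_s\,dB_s$ and $\int_t^T(|a_s|+|W_s|^2)ds<\infty$ a.s., such that $\beta_t=\beta_T=0$ and $\sup_s\beta_s^-\in L^2$.
\end{definition}

\begin{theorem}\label{th:cash}
Let $f$ and $g$ be independent of $y$.

\noindent a) For every $\theta\in L^2(\F_T)$,
\begin{equation}\label{eq:gap}
\esssup_{X\in L^2(\F_T)}\big\{\cE^f_{tT}(X+\theta)-\cE^g_{tT}(X)\big\}=\cE^{f\ominus g}_{tT}(\theta).
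\end{equation}
b) The following are equivalent:

(i) $\cE^f_{tT}\le\cE^g_{tT}$;

(ii) $\cE^{f\ominus g}_{tT}(0)\le0$;

(iii) there is a bridge such that $f(s,z+W_s)-a_s\le g(s,z)$ for all $z\in\R^d$.
\end{theorem}

\begin{proof}
a) Let $(D^n,W^n)$ solve the BSDE with driver $h_n$ and final value $\theta$. Let $\zeta_s$ be the first $z_k$ attaining the maximum in $h_n(s,W^n_s)$, and put
$$M_r=-\int_t^rg(s,\zeta_s)ds+\int_t^r\zeta_sdB_s.$$
Then $\cE^g_{tT}(M_T)=0$, and $(M+D^n,\zeta+W^n)$ solves the BSDE with driver $f$ and final value $M_T+\theta$. So the difference in~\eqref{eq:gap} equals $D^n_t$ for $X=M_T$. This proves ``$\ge$''.

Given any $X$, let $(Y,Z)$ and $(Y',Z')$ be the solutions with data $(g,X)$ and $(f,X+\theta)$. With $d_n(z)=\min_{k\le n}|z-z_k|$ we have
$$f(s,Z'_s)-g(s,Z_s)\le h_n(s,Z'_s-Z_s)+2Cd_n(Z_s).$$
By comparison, $Y'_t-Y_t\le\cE_{tT}^{h_n+2Cd_n(Z)}(\theta)$. Since $d_n(Z)\le|Z|$ and $d_n(Z)\to0$, \eqref{eq:lin} and~\eqref{eq:Q} show that the right side minus $D^n_t$ tends to $0$ in $L^1$. This proves ``$\le$''.

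b) By a), (i) and (ii) are equivalent. If (iii) holds and $Y=\cE^g_{\cdot T}(X)$, then $Y+\beta$ is an $f$-supersolution going from $Y_t$ to $X$. So (i) follows from Proposition~\ref{prop:super} a).

Assume (ii) and take $\theta=0$. Then $D^n_t$ increases to some $D_t\le0$, also in $L^1$. For $n\ge j$ write
$$h_n(s,W^n_s)-h_j(s,W^j_s)=q_s\cdot(W^n_s-W^j_s)+k_s,\qquad |q|\le C,\quad k\ge0.$$
Under the measure $Q$ associated with $q$,
$$N_r\triangleq D^n_r-D^j_r+\int_t^rk_s\,ds=N_t+\int_t^r(W^n_s-W^j_s)\,dB^Q_s$$
is a nonnegative continuous local martingale. Stop it at the first time $\tau$ at which $N\ge\lambda$, or at $T$. This gives $Q(\sup N\ge\lambda)\le E[N_t]/\lambda$ and $E_Q\langle N\rangle_\tau\le\lambda E[N_t]$. Hence
$$Q\Big(\sup_r|D^n_r-D^j_r|\ge\lambda\ \text{ or }\int_t^T|W^n_s-W^j_s|^2ds\ge\lambda^2\Big)\le\frac2\lambda E[D^n_t-D^j_t].$$
By~\eqref{eq:Q}, $D^n\to D$ uniformly and $W^n\to W$ in $L^2(ds)$, both in $P$-probability, for some $D$ and $W$.

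The equations for $D^n$ now show that $\int_t^rh_n(s,W^n_s)ds$ has a finite limit in probability. Moreover $|h_n(s,W^n_s)-h_n(s,W_s)|\le C|W^n_s-W_s|$. By monotone convergence, $(f\ominus g)(s,W_s)$ is a.s.\ integrable and
$$dD_s=-(f\ominus g)(s,W_s)\,ds+W_s\,dB_s,\qquad D_T=0.$$
Set $\beta_s=D_s-\frac{T-s}{T-t}D_t$. Since $\beta\ge D\ge D^1$, this is a bridge. Its coefficient $a_s=(f\ominus g)(s,W_s)-D_t/(T-t)$ is at least $(f\ominus g)(s,W_s)$, which is (iii).
\end{proof}

If $f$, $g$ and $\theta$ are deterministic, then $W^n=0$ and
\begin{equation}\label{eq:det}
\cE^{f\ominus g}_{tT}(\theta)=\theta+\int_t^T\sup_z\{f(s,z)-g(s,z)\}\,ds.
\end{equation}
For random drivers, the translation of $z$ cannot be ignored.

\begin{example}
Let $d=1$, $t=0$, $f(s,z)=|z|$ and $g(s,z)=|z+T-s|-B_s$. The bridge $\beta_s=(T-s)B_s$ satisfies (iii), so $\cE^f_{0T}\le\cE^g_{0T}$. Yet $f\le g$ fails, and so does the inequality $f-f(\cdot,0)\le g-g(\cdot,0)$ between the normalized drivers.
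\end{example}

\subsection{Beyond cash-invariance: concave changes of variable}

From now on $f$ and $g$ may depend on $y$. The map $y\mapsto y+\beta_r$ then has to be replaced by a nonlinear one.

\begin{definition}\label{def:change}
A \emph{change of variable} is a progressive field $v(r,y)$ with $v(T,y)=y$ such that:
\begin{itemize}
\item[-] $v(r,\cdot)$ is increasing, concave and $C^2$, and $v_y$, $1/v_y$, $v_{yy}$ are bounded by a constant;
\item[-] $v(t,0)\in L^2$ and $\sup_rv(r,0)^-\in L^2$;
\item[-] for each $y$, $dv(r,y)=-dA_r(y)+\psi(r,y)dB_r$, where $A(y)$ is c\`adl\`ag of finite variation, $\psi$ is progressive and $C^1$ in $y$, and $\int_t^T\sup_{|y|\le n}(|\psi|^2+|\psi_y|^2)dr<\infty$ a.s.\ for all $n$.
\end{itemize}
We say that \emph{$f\le g$ through $v$} if, for all $(y,z)$, a.s.\ as measures on $(t,T]$,
\begin{equation}\label{eq:through}
f(r,v,v_yz+\psi)\,dr\le\Big\{v_y\,g(r,y,z)-\tfrac12v_{yy}|z|^2-\psi_y\cdot z\Big\}dr+dA_r(y),
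\end{equation}
the fields being evaluated at $(r,y)$.
\end{definition}

The right side of~\eqref{eq:through} is the driver that the It\^o--Wentzell formula assigns to $v(r,Y_r)$ when $Y$ has driver $g$. For $v(r,y)=y$ the condition is $f\le g$. For $v(r,y)=y+\beta_r$ and cash-invariant drivers it is condition (iii) above.

\begin{theorem}[Converse comparison for arbitrary Lipschitz BSDEs]\label{th:concave}\

\noindent a) $\cE^f_{tT}\le\cE^g_{tT}$ if and only if, for every $\ep>0$, $f\le g$ through a change of variable with $v(t,y)\le y+\ep$ for all $y$.

\noindent b) Let $m,m'\in L^2(\F_t)$. The implication $\cE^g_{tT}(X)=m\Rightarrow\cE^f_{tT}(X)\le m'$ holds for all $X\in L^2(\F_T)$ if and only if, for every $\ep>0$, $f\le g$ through a change of variable with $v(t,m)\le m'+\ep$.
\end{theorem}

We obtain $v$ by smoothing the value function
\begin{equation}\label{eq:value}
w(\sigma,m)=\esssup\big\{\cE^f_{\sigma T}(X):\ X\in L^2(\F_T),\ \cE^g_{\sigma T}(X)=m\big\},\qquad m\in L^2(\F_\sigma).
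\end{equation}
Value functions of this kind, and their dynamic programming, appear in the theory of BSDEs with weak terminal condition of Bouchard et al.~\cite{BER} and Dumitrescu~\cite{Dum}. Condition~\eqref{eq:through} is a stochastic Hamilton--Jacobi--Bellman inequality, see Peng~\cite{Peng} and Qiu~\cite{Qiu}.

Mollifying a value function to obtain smooth super- or subsolutions is a classical idea, see~\cite{FV,Kry}. It usually relies on convexity of the equation, which we do not have. We compensate for this by a small shift of $z$ and the Gaussian $L^1$ Poincar\'e inequality. Set $L\triangleq e^{2CT}$.

\begin{proposition}\label{prop:value}
There is a progressive field $w$ satisfying~\eqref{eq:value} for all $\sigma$ and $m$. It is the supremum of countably many continuous fields $w^k$ with $w^k(\cdot,0)\in\Ss$, $w^k(T,y)=y$, and difference quotients in $y$ lying in $[1/L,L]$.

If $w(t,0)\in L^2$, then $w$ is finite. Moreover, whenever $dN_r=-b_rdr+Z_rdB_r$ with $N_t\in L^2(\F_t)$, $b\in\Ls$ and $Z\in\Hs$, the process $w(r,N_r)$ is then a supersolution for the driver $f-L^2|g(r,N_r,Z_r)-b_r|$.
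\end{proposition}

\begin{proof}
For $Z\in\Hs$, let $M^{\sigma,m,Z}$ solve the forward equation
\begin{equation}\label{eq:forward}
dM_r=-g(r,M_r,Z_r)\,dr+Z_r\,dB_r,\qquad M_\sigma=m,
\end{equation}
and put $J_\sigma(m,Z)=\cE^f_{\sigma T}(M_T^{\sigma,m,Z})$. The variables $M^{\sigma,m,Z}_T$ are exactly those allowed in~\eqref{eq:value}. The map $Z\mapsto J_\sigma(m,Z)$ is continuous into $L^2$. So the essential supremum is $\sup_kJ_\sigma(m,Z^k)$, where $(Z^k)$ is a fixed dense sequence in $\Hs$.

In the difference of two solutions of~\eqref{eq:forward} with the same $Z$, the noise cancels. This difference therefore changes over time by a factor in $[e^{-CT},e^{CT}]$. By~\eqref{eq:lin}, $J_\sigma(m,Z)-J_\sigma(m',Z)$ lies between $(m-m')/L$ and $L(m-m')$.

For fixed $k$ write $M^x=M^{t,x,Z^k}$. A.s., for all $r$, the set $\{M^x_r:x\in\mathbb Q\}$ is dense in $\R$. Hence $w^k(r,M^x_r)\triangleq\cE^f_{rT}(M^x_T)$ extends to a jointly continuous adapted field with the stated properties. Both $w^k(\sigma,m)$ and $J_\sigma(m,Z^k)$ are within $L|m-M^x_\sigma|$ of $w^k(\sigma,M^x_\sigma)$ for all rational $x$, so they are equal. Thus $w\triangleq\sup_kw^k$ satisfies~\eqref{eq:value}.

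Let $\sigma\le\tau$ and $M=M^{\sigma,m,Z}$. Using $Z$ up to $\tau$, and afterwards the best of $Z^1,\dots,Z^n$, we get
$$\cE^f_{\sigma\tau}\big(\max_{k\le n}w^k(\tau,M_\tau)\big)\le w(\sigma,m).$$
If $X\in L^2(\F_\tau)$ and $X\le w(\tau,M_\tau)$, then $X\wedge\max_{k\le n}w^k(\tau,M_\tau)\to X$ in $L^2$. It follows that $\cE^f_{\sigma\tau}(X)\le w(\sigma,m)$.

Now take $m=N_\sigma$ and $\pi_r=|g(r,N_r,Z_r)-b_r|$. Gronwall's lemma gives $|M_\tau-N_\tau|\le e^{CT}\int_\sigma^\tau\pi_rdr$. If $X\in L^2(\F_\tau)$ and $X\le w(\tau,N_\tau)$, then $X'\triangleq X-Le^{CT}\int_\sigma^\tau\pi_rdr\le w(\tau,M_\tau)$. Since $\Gamma_\tau\le e^{CT}\Gamma_r$ in~\eqref{eq:lin},
$$\cE^{f-L^2\pi}_{\sigma\tau}(X)\le\cE^f_{\sigma\tau}(X')\le w(\sigma,N_\sigma).$$
Proposition~\ref{prop:super} b) gives the supersolution property. The case $N=0$ gives the finiteness of $w$.
\end{proof}

Let $\phi_\ep$ be the centered Gaussian density of variance $\ep^2$. For a field $h$ we write $h^\ep=h*\phi_\ep$, the convolution being in the space variable.

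\begin{proposition}\label{prop:smooth}
If $w(t,0)\in L^2$, then a.s.\ $w(r,\cdot)$ is concave for all $r$. There is $c=c(C,T)>0$ such that, for every $\ep>0$, $f\le g$ through the change of variable
$$v(r,y)=w^\ep(r,y)+\lambda(r),\qquad\lambda(r)=\frac{c\,\ep}{C}\big(e^{C(T-r)}-1\big).$$
\end{proposition}

\begin{proof}
We use two facts about inequalities between random measures. First, a finite signed measure that dominates $k^n_rdr$ for every $n$ dominates $\sup_nk^n_r\,dr$, by the Lebesgue decomposition. Second, inequalities that hold a.s.\ for each value of a parameter can be integrated in that parameter, since it suffices to test them on countably many intervals.

\smallskip\noindent{\it Step 1: a weak inequality.}
Fix $z'\in\R^d$ and $b\in\Ls$, and let $N_r=-\int_t^rb_sds+z'\cdot(B_r-B_t)$. For each $x$, Proposition~\ref{prop:value} applies to $V^x_r=w(r,x+N_r)$. The integrand $\zeta^x$ of this supersolution is the density of $[V^x,B]$, so it can be chosen measurably in $x$, see~\cite{SY}.

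The c\`adl\`ag process $w(\cdot,0)$ has no upward jumps. Hence the times
$$\tau_j=\inf\{r:w(r,0)\ge w(t,0)+j\}\wedge T$$
satisfy $\sup_{r\le\tau_j}|w(r,0)|\in L^2$, and a.s.\ they equal $T$ for large $j$. By~\eqref{eq:apriori}, $E\int_t^{\tau_j}|\zeta^x_r|^2dr\le c_j(1+x^2)$. As $N$ has bounded paths, the field $G(r,x)\triangleq\zeta_r^{x-N_r}$ satisfies
\begin{equation}\label{eq:G}
\int_t^T\!\!\int_\R|G(r,x)|^2e^{-|x|}\,dx\,dr<\infty\quad\text{a.s.}
\end{equation}
The stochastic Fubini theorem holds for integrands $H$ with $\int_\R(\int_t^T|H|^2dr)^{1/2}dx<\infty$ a.s., see~\cite{Ver}. By~\eqref{eq:G}, it applies to all the integrals with Gaussian weights below.

Let $\varphi$ be a Gaussian density and write $\langle h,\varphi\rangle=\int h\varphi\,dx$. Apply the product rule to $V^x_r\varphi(x+N_r)$ and integrate in $x$. Using $\langle w,\varphi'\rangle=-\langle w_y,\varphi\rangle$, we find a nondecreasing process $K$ such that
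\begin{align*}
d\langle w,\varphi\rangle={}&-\big\langle f(r,w,G)-L^2|g(r,\cdot,z')-b_r|-b_rw_y,\ \varphi\big\rangle\,dr-dK_r\\
&+\big\{\tfrac12|z'|^2\langle w,\varphi''\rangle+z'\cdot\langle G,\varphi'\rangle\big\}dr+\langle G-w_yz',\varphi\rangle\,dB_r .
\end{align*}
Let $\psi$ be the field $G$ obtained for $z'=0$ and $b=0$. The martingale part of $\langle w,\varphi\rangle$ does not depend on $(z',b)$. Testing with Gaussians of rational mean and variance, we get $G=\psi+w_yz'$ a.e.

Define $A^\delta$ by $dw^\delta(r,x)=-dA^\delta_r(x)+\psi^\delta(r,x)dB_r$. Substituting for $G$ and taking $\varphi=\phi_\delta(x-\cdot)$ gives
\begin{equation}\label{eq:weak}
\begin{split}
dA^\delta_r(x)\ge\Big\{&\big[f(r,w,\psi+w_yz')-L^2|g(r,\cdot,z')-b_r|-b_rw_y\big]*\phi_\delta\\
&+\tfrac12|z'|^2w^\delta_{yy}+z'\cdot\psi^\delta_y\Big\}(x)\,dr .
\end{split}
\end{equation}

\noindent{\it Step 2: moving the convolution inside $f$.}
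Fix $(y,z)$ and $\ep$. From now on put
$$b_r=g(r,y,z),\qquad G=\psi+w_yz,\qquad \kappa=3C\ep,$$
$$F(r,x)=f(r,w(r,x),G(r,x))-b_rw_y(r,x)-CL^2|x-y|-2CL^2\kappa.$$
Use~\eqref{eq:weak} with $z'=z+\kappa\nu$, where $|\nu|=1$. The square bracket is at least $F$. The last two terms equal $\frac12(|z|^2+\kappa^2)w^\delta_{yy}+z\cdot\psi^\delta_y+\kappa\,\nu\cdot G^\delta_y$. Take the supremum over a countable dense set of directions $\nu$. Then, for $\delta<\ep$, integrate against $\phi_{\ep'}(y-x)dx$ with $\ep'=\sqrt{\ep^2-\delta^2}$. As $\phi_\delta*\phi_{\ep'}=\phi_\ep$, we obtain
\begin{equation}\label{eq:gain}
dA^\ep_r(y)\ge\Big\{F^\ep+\tfrac12(|z|^2+\kappa^2)w^\ep_{yy}+z\cdot\psi^\ep_y+\kappa\,|G^\delta_y|*\phi_{\ep'}\Big\}(y)\,dr.
\end{equation}

For a $C^1$ function $h:\R\to\R^d$ integrable against Gaussians, the $L^1$ Poincar\'e inequality reads
$$\int|h(x)-h^a(y)|\,\phi_a(y-x)\,dx\le3a\,(|h'|*\phi_a)(y),\qquad a>0.$$
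Indeed, the left side is at most $2\int|h(x)-h(y)|\phi_a(y-x)dx$. One concludes by Fubini's theorem and the bound $\int_x^\infty\phi_a\le a\sqrt{\pi/2}\,\phi_a(x)$ for $x\ge0$.

Apply this with $h=G^\delta$ and $a=\ep'$. In~\eqref{eq:gain} only the last term depends on $\delta$, and we take the supremum over $\delta=\ep/n$, $n\ge2$. Since $G^\delta\to G$ a.e.\ as $\delta\to0$, Fatou's lemma allows us to replace that term by
$$C\int|G(r,x)-G^\ep(r,y)|\,\phi_\ep(y-x)\,dx .$$
On the other hand, the Lipschitz bounds on $f$ and $w$ give
\begin{align*}
&f(r,w(r,x),G(r,x))+C|G(r,x)-G^\ep(r,y)|\\
&\qquad\qquad\ge f(r,w^\ep(r,y),G^\ep(r,y))-CL(|x-y|+\ep).
\end{align*}
Finally, $|w^\ep_{yy}|\le L/\ep$ and $\int|x|\phi_\ep(x)dx\le\ep$. With $c=2CL+CL^2+6C^2L^2+\frac92C^2L$, we conclude that
\begin{equation}\label{eq:almost}
dA^\ep_r(y)\ge\Big\{f(r,w^\ep,w^\ep_yz+\psi^\ep)-w^\ep_y\,g(r,y,z)+\tfrac12w^\ep_{yy}|z|^2+\psi^\ep_y\cdot z-c\,\ep\Big\}dr.
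\end{equation}

\noindent{\it Step 3: conclusion.}
For fixed $y$, the supremum over rational $z$ of the density in~\eqref{eq:almost} is finite for a.e.\ $r$. Every term except $\frac12w^\ep_{yy}|z|^2$ grows at most linearly in $z$, so $w^\ep_{yy}(r,y)\le0$ for a.e.\ $r$. This extends to all $(r,y)$ by continuity in $y$, right-continuity in $r$, and $w(T,y)=y$. Letting $\ep\to0$ along a sequence shows that $w$ is concave.

The conditions on $v$ in Definition~\ref{def:change} now follow from Proposition~\ref{prop:value}. Those on its integrand $\psi^\ep$ follow from~\eqref{eq:G}. Since $-\lambda'=c\,\ep+C\lambda$ and $f$ is $C$-Lipschitz, \eqref{eq:almost} implies~\eqref{eq:through}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:concave}]
{\it Necessity.} The hypotheses say that $w(t,y)\le y$ in a) and that $w(t,m)\le m'$ in b). In both cases $w(t,0)\in L^2$, by the Lipschitz bound and $w\ge w^1$. Proposition~\ref{prop:smooth} applies, and $w^\ep\le w$ by Jensen's inequality. Thus $v(t,\cdot)\le w(t,\cdot)+\lambda(t)$, and $\lambda(t)$ is as small as we wish.

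{\it Sufficiency.} It is enough to prove that, if $f\le g$ through $v$, then
\begin{equation}\label{eq:verif}
\cE^f_{tT}(X)\le v\big(t,\cE^g_{tT}(X)\big),\qquad X\in L^2(\F_T).
\end{equation}
Let $(Y,Z)$ be the solution with data $(g,X)$. Write~\eqref{eq:through} as $dA_r(y)\ge H(r,y,z)dr$. Taking the supremum over rational $z$ gives $dA_r(y)\ge H(r,y,Z_r)dr$.

We follow the usual proof of the It\^o--Wentzell formula. Let $\chi_\delta\ge0$ be a smooth approximate identity supported in $[-\delta,\delta]$. Apply the product rule to $v(r,y)\chi_\delta(Y_r-y)$, use the last inequality, and integrate in $y$. On every time interval,
\begin{align*}
d(v*\chi_\delta)(r,Y_r)\le{}&\Big[\big(-H(r,\cdot,Z_r)-v_y\,g(r,Y_r,Z_r)+\tfrac12v_{yy}|Z_r|^2+\psi_y\cdot Z_r\big)*\chi_\delta\Big](Y_r)\,dr\\
&+\big[(v_yZ_r+\psi)*\chi_\delta\big](Y_r)\,dB_r.
\end{align*}
The bounds in Definition~\ref{def:change} allow us to let $\delta\to0$ by dominated convergence. With $V_r=v(r,Y_r)$ and $\zeta_r=v_y(r,Y_r)Z_r+\psi(r,Y_r)$, the limit is $dV_r\le-f(r,V_r,\zeta_r)dr+\zeta_rdB_r$. So $V$ is an $f$-supersolution with $V_T=X$, and Proposition~\ref{prop:super} a) gives~\eqref{eq:verif}.
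\end{proof}

In Theorem~\ref{th:concave} one can neither take $\ep=0$ nor require $v$ to be affine.

\begin{example}
Let $[t,T]=[0,2]$, $k(r)=\min(r,2-r)$, $f(r,y,z)=k'(r)|y|$ and $g=0$. The function $\bar w(r,y)=\min(e^{-k(r)}y,e^{k(r)}y)$ is concave in $y$ and solves $\partial_r\bar w=-f(r,\bar w,0)$. By Tanaka's formula, $\bar w(r,E[X|\F_r])$ is an $f$-supersolution. Hence $\cE^f_{02}\le\cE^g_{02}$.

Let $v$ be as in Theorem~\ref{th:concave} a). Taking $z=0$ in~\eqref{eq:through} shows that each $v(\cdot,y)$ is an $f$-supersolution. If $\ep=0$, Proposition~\ref{prop:super} a) forces $v=\bar w$, which is not differentiable in $y$. If $v(1,y)=\alpha y+\beta$, we use that $e^{\pm r}v(r,y)$ are supermartingales on $[0,1]$. This gives $y+\ep\ge e^{\pm1}E[\alpha y+\beta]$ for all $y$. Hence $E[\alpha]=e^{-1}$ and $E[\alpha]=e$, a contradiction.
\end{example}

\subsection{Drivers with the same initial values}

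The concavity of $w$ allows us to describe all drivers that produce a given evaluation.

\begin{theorem}\label{th:affine}
$\cE^f_{tT}=\cE^g_{tT}$ if and only if there are a bridge $\beta\in\Ss$ and an It\^o process $d\alpha_r=\mu_rdr+\vartheta_rdB_r$, with $1/L\le\alpha\le L$ and $\alpha_t=\alpha_T=1$, such that for all $(y,z)$
\begin{equation}\label{eq:affine}
f(r,\alpha_ry+\beta_r,\alpha_rz+\vartheta_ry+W_r)=\alpha_r\,g(r,y,z)-\mu_ry-\vartheta_r\cdot z+a_r .
\end{equation}
In this case $\cE^f_{rT}(X)=\alpha_r\cE^g_{rT}(X)+\beta_r$ for all $r$ and $X$.
\end{theorem}

\begin{proof}
Let $Y=\cE^g_{\cdot T}(X)$. If~\eqref{eq:affine} holds, the product rule shows that $\alpha Y+\beta\in\Ss$ satisfies the equation with data $(f,X)$. Its integrand is in $\Hs$ by~\eqref{eq:apriori}. This proves sufficiency and the last assertion.

Conversely, suppose that $\cE^f_{tT}=\cE^g_{tT}$, so that $w(t,y)=y$. By Proposition~\ref{prop:value}, $w(r,Y_r)$ is an $f$-supersolution going from $\cE^f_{tT}(X)$ to $X$. Proposition~\ref{prop:super} a) gives $w(r,Y_r)=\cE^f_{rT}(X)$ for all $r$.

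Let $\tilde w$ be the value function with $f$ and $g$ exchanged. The same argument gives $\tilde w(r,w(r,Y_r))=Y_r$. Taking $Y=M^x\triangleq M^{t,x,0}$ with $x$ rational, we see that $\tilde w(r,\cdot)$ is the inverse of $w(r,\cdot)$. Both are increasing, and both are concave by Proposition~\ref{prop:smooth}. The inverse of an increasing concave function is convex, so $w(r,y)=\alpha_ry+\beta_r$.

The formulas
$$\alpha_r=\frac{\cE^f_{rT}(M^1_T)-\cE^f_{rT}(M^0_T)}{M^1_r-M^0_r},\qquad\beta_r=\cE^f_{rT}(M^0_T)-\alpha_rM^0_r$$
show that $\alpha$ and $\beta$ are It\^o processes and that $\beta\in\Ss$. The bounds on $\alpha$ and the values at $t$ and $T$ come from $w$. For rational $x$ and $z$, the process $\alpha M^{t,x,z}+\beta$ solves a BSDE with driver $f$. Identifying its drift gives~\eqref{eq:affine} at the points $(M^{t,x,z}_r,z)$, which are dense in $\R\times\R^d$.
\end{proof}

\section{Converse comparison for BSVIEs}\label{sec:V}

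\subsection{Comparing two BSVIEs}

To treat together the two ways in which a driver may depend on the solution, we use the extended form of a BSVIE, see e.g.\ Hamaguchi~\cite{Ham}:
\begin{equation}\label{eq:BSVIE}
\eta(r;t)=\xi_t+\int_r^Tg\big(t,s,Y_s,\eta(s;t),Z(t,s)\big)ds-\int_r^TZ(t,s)\,dB_s,\qquad Y_t=\eta(t;t).
\end{equation}
The driver $g(t,s,x,y,z)$ is jointly measurable, progressive in $(s,\omega)$, and $C$-Lipschitz in each of $x,y,z$. The free term $\xi$ is $\mathcal B([0,T])\otimes\F_T$-measurable. We assume that $E[\xi_t^2+(\int_t^T|g(t,s,0,0,0)|ds)^2]$ is finite for every $t$ and integrable on $[0,T]$. If $g$ does not depend on $y$, then~\eqref{eq:BSVIE} is the usual BSVIE. If it does not depend on $x$ either and $\xi\equiv X$, we recover~\eqref{eq:simple}.

From here on $\Hs$ refers to $[0,T]$. For $U\in\Hs$ define a standard driver and a map by
$$g^{t,U}(s,y,z)\triangleq g(t,s,U_s,y,z),\qquad\Phi_t(U,\xi)\triangleq\cE^{g^{t,U}}_{tT}(\xi_t).$$
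We write $g^t$ when there is no dependence on $x$. Stability gives
$$E|\Phi_t(U,\xi)-\Phi_t(U',\xi)|^2\le c\,E\int_t^T|U_s-U'_s|^2ds.$$
So $\Phi(\cdot,\xi)$ is a contraction of $\Hs$ for an exponentially weighted norm. Its fixed point is the solution $Y^\xi$, and $Y^\xi_t=\Phi_t(Y^\xi,\xi)$ specifies it at every $t$. If $g$ is nondecreasing in $x$, then $\Phi(\cdot,\xi)$ preserves order. Iterating it gives the comparison principle (cf.\ Wang and Yong~\cite{WY})
\begin{equation}\label{eq:mono}
U\le\Phi(U,\xi)\ \Rightarrow\ \Phi(U,\xi)\le Y^\xi,\qquad\quad\Phi(U,\xi)\le U\ \Rightarrow\ Y^\xi\le U.
\end{equation}

\begin{theorem}[Converse comparison for BSVIEs]\label{th:main}
Let $Y^1,Y^2$ be the solutions of~\eqref{eq:BSVIE} with drivers $g_1,g_2$. In a), b) and d), the time $t<T$ is fixed.

\smallskip\noindent a) Let the drivers be independent of $(x,y)$. Then
$$\esssup_{X\in L^2(\F_T)}\big(Y^{1,X}_t-Y^{2,X}_t\big)=\cE_{tT}^{g_1^t\ominus g_2^t}(0).$$
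Moreover, $Y^{1,X}_t\le Y^{2,X}_t$ for all $X$ if and only if there is a bridge on $[t,T]$, with coefficients $a(t,\cdot)$ and $W(t,\cdot)$, such that
$$g_1(t,s,z+W(t,s))-a(t,s)\le g_2(t,s,z)\quad\text{for all }z.$$

\noindent b) Let the drivers be independent of $x$. Then $Y^{1,X}_t\le Y^{2,X}_t$ for all $X$ if and only if, for every $\ep>0$, $g_1^t\le g_2^t$ through a change of variable with $v(t,y)\le y+\ep$ for all $y$.

\smallskip\noindent c) Let $g_1$ be nondecreasing in $x$. Then $Y^{1,\xi}\le Y^{2,\xi}$ a.e.\ for all free terms $\xi$ if and only if every $R\in\Hs$ admits $U\in\Hs$, $U\le R$, with the following property: for a.e.\ $t$ and every $\ep>0$, $g_1^{t,U}\le g_2^{t,R}$ through a change of variable with $v(t,R_t)\le U_t+\ep$.

\smallskip\noindent d) Let both drivers vanish identically at $z=0$. If $Y^{1,X}_t\le Y^{2,X}_t$ for all bounded $X$, then $g_1(t,s,y,y,z)\le g_2(t,s,y,y,z)$ for all $(y,z)$.
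\end{theorem}

Part a) is the complete answer in the setting of~\cite{DR}. Part d) gives $g_1\le g_2$ for normalized BSVIEs with drivers $g_i(t,s,Y_s,Z(t,s))$. It contains \cite[Theorem 23 b)]{DR} and the converse comparison theorem of~\cite{SFJ}. Its proof adapts the stopped forward processes of~\cite{CHMP,SFJ}.

\medskip
\begin{proof}
a), b) Here $Y^{i,X}_t=\cE^{g_i^t}_{tT}(X)$, so Theorems~\ref{th:cash} and~\ref{th:concave} apply.

\smallskip\noindent c) By Theorem~\ref{th:concave} b), the property required of $U$ is that, for a.e.\ $t$ and all $X$,
\begin{equation}\label{eq:frozen}
\cE_{tT}^{g_2^{t,R}}(X)=R_t\quad\Longrightarrow\quad\cE_{tT}^{g_1^{t,U}}(X)\le U_t.
\end{equation}
Suppose that such a $U$ always exists. Given $\xi$, take $R=Y^{2,\xi}$. Then $\Phi^1(U,\xi)\le U$ by~\eqref{eq:frozen}, and $Y^{1,\xi}\le U\le R$ by~\eqref{eq:mono}.

Conversely, suppose that the solutions are ordered. Fix $R$, modified for a null set of times so that each $R_t$ is in $L^2$. Let $\Xi$ be the set of free terms with $\Phi^2(R,\xi)=R$, that is, with $Y^{2,\xi}=R$. For $(Z^k)$ dense in $\Hs$, it contains $\xi^k_t\triangleq M_T^{t,R_t,Z^k}$, where~\eqref{eq:forward} is solved with the driver $g_2^{t,R}$.

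Let $\xi,\xi'\in\Xi$ and $V=Y^{1,\xi}\vee Y^{1,\xi'}$. Define $\xi''_t$ as $\xi_t$ on the $\F_t$-measurable event $\{\Phi^1_t(V,\xi)\ge\Phi^1_t(V,\xi')\}$, and as $\xi'_t$ elsewhere. By locality, $\xi''\in\Xi$ and $\Phi^1(V,\xi'')=\Phi^1(V,\xi)\vee\Phi^1(V,\xi')\ge V$. Hence~\eqref{eq:mono} gives
\begin{equation}\label{eq:directed}
Y^{1,\xi''}\ge Y^{1,\xi}\vee Y^{1,\xi'}\vee\Phi^1(Y^{1,\xi},\xi').
\end{equation}
So the family $(Y^{1,\xi})_{\xi\in\Xi}$ is directed upwards, and it is bounded above by $R$. Its essential supremum $U\le R$ is therefore the limit in $\Hs$ of an increasing sequence from the family. Passing to the limit along this sequence in~\eqref{eq:directed} gives $\Phi^1(U,\xi^k)\le U$ for all $k$. Thus, for a.e.\ $t$, \eqref{eq:frozen} holds for every $X=\xi^k_t$. By density it holds for all $X$.

\smallskip\noindent d) Fix $(y,z)$ and $\ep>0$, and put $\delta=\ep/(2C)$. Let
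$$\mathcal A=\{(s,\omega):(g_1-g_2)(t,s,y,y,z)\ge4\ep\},\qquad b_s=\tfrac12(g_1+g_2)(t,s,y,y,z),$$
$$N_r=y+\int_t^r1_{\mathcal A}(s)\,(-b_s\,ds+z\cdot dB_s).$$
Let $\tau$ be the first time at which $|N-y|=\delta$, or $T$ if there is none, and take $X=N_\tau$. Normalized drivers preserve constants, so $|Y^{i,X}_s-y|\le\delta$ for all $s$.

Write $I_s=1_{\mathcal A}(s)1_{\{s\le\tau\}}$ and $k^i_s=g_i(t,s,Y^{i,X}_s,N_{s\wedge\tau},I_sz)-I_sb_s$. The Lipschitz bound and normalization give $k^1\ge\ep I$ and $k^2\le-\ep I$. The pair $(N_{\cdot\wedge\tau},Iz)$ solves the BSDE with driver $g_i^{t,Y^{i,X}}-k^i$ and final value $X$. By~\eqref{eq:lin},
$$Y^{2,X}_t\le y,\qquad Y^{1,X}_t\ge y+\ep\,e^{-CT}E_Q\Big[\int_t^TI_s\,ds\,\Big|\,\F_t\Big].$$
The hypothesis forces $I=0$ a.e. Then $N_{\cdot\wedge\tau}\equiv y$, so $\tau=T$ and $\mathcal A$ is a null set. We conclude by letting $\ep$, $y$ and $z$ run through the rationals.
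\end{proof}

\begin{remark}
When the drivers depend on $Y_s$ and are not normalized, our criterion c) uses time-dependent free terms, as well as the monotonicity on which the direct comparison principle~\eqref{eq:mono} rests. We do not give a criterion for that case without these two conditions. Quadratic drivers are not treated either.
\end{remark}

\subsection{Fully-dynamic risk measures from a family of BSVIEs}

Consider a family of drivers $g_u(t,r,z)$ indexed by the horizon $u$. Assume that each $g_{tu}\triangleq g_u(t,\cdot,\cdot)$ is standard on $[t,u]$, and set, as in~\cite{DR},
$$\rho_{tu}(X)=\cE^{g_{tu}}_{tu}(-X),\qquad X\in L^2(\F_u).$$
This includes a single BSVIE and a family of BSDEs. Convexity of the drivers makes $\rho_{tu}$ convex, but it is not needed below.

\subsubsection{Time-consistency}

Sub time-consistency means that $\rho_{st}(-\rho_{tu}(X))\le\rho_{su}(X)$ for all $s\le t\le u$ and $X\in L^2(\F_u)$.

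\begin{corollary}\label{cor:tc}
For $s\le t\le u$ put $\bar g=g_{st}1_{[s,t]}+g_{tu}1_{(t,u]}$. Then
$$\esssup_{X\in L^2(\F_u)}\{\rho_{st}(-\rho_{tu}(X))-\rho_{su}(X)\}=\cE_{su}^{\bar g\ominus g_{su}}(0).$$
Sub time-consistency holds if and only if all these quantities are nonpositive. For deterministic drivers the condition is that, for all $s\le t\le u$,
$$\int_s^t\sup_z(g_{st}-g_{su})(r,z)\,dr+\int_t^u\sup_z(g_{tu}-g_{su})(r,z)\,dr\le0.$$
\end{corollary}

\begin{proof}
We have $\rho_{st}(-\rho_{tu}(X))=\cE^{\bar g}_{su}(-X)$. Apply~\eqref{eq:gap} and~\eqref{eq:det} on $[s,u]$.
\end{proof}

For normalized drivers, Theorem~\ref{th:main} d) reduces this criterion to $\bar g\le g_{su}$. This is the monotonicity condition of \cite[Theorems 15 and 22]{DR}. Those theorems are stated without normalization, and in that generality the condition is sufficient but not necessary.

\begin{example}
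Let $T=3$, $k(x)=x(1-e^{-x})$ and $g(t,r,z)=k'(r-t)$. Then $\rho_{tu}(X)=E[-X|\F_t]+k(u-t)$. As $k(x)/x$ increases, $k$ is superadditive, so sub time-consistency holds. However $k''(x)=(2-x)e^{-x}$, so $g$ is not decreasing in $t$ where $r-t>2$. The same risk measure is generated by the family of BSDE drivers $g_u(r,z)=k'(u-r)$, which is not increasing in $u$.
\end{example}

\subsubsection{H-longevity}

For $s\le t\le u$ and $X\in L^2(\F_t)$, the indicator of horizon risk of~\cite{DR} is $\gamma(s,t,u,X)=\rho_{su}(X)-\rho_{st}(X)$. H-longevity means that it is always nonnegative. We can compute both its extreme values. The largest one is the quantity that controls the penalty functions in \cite[Proposition 8 (c)]{DR}.

\begin{corollary}
For $s\le t\le u$ put $\theta=\cE^{g_{su}}_{tu}(0)$. Then
$$\esssup_{X\in L^2(\F_t)}\gamma(s,t,u,X)=\cE_{st}^{g_{su}\ominus g_{st}}(\theta),\qquad\essinf_{X\in L^2(\F_t)}\gamma(s,t,u,X)=-\cE_{st}^{g_{st}\ominus g_{su}}(-\theta).$$
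H-longevity holds if and only if $\cE_{st}^{g_{st}\ominus g_{su}}(-\theta)\le0$ for all $s\le t\le u$. For deterministic drivers the condition is
$$\int_s^t\sup_z(g_{st}-g_{su})(r,z)\,dr\le\int_t^ug_{su}(r,0)\,dr .$$
\end{corollary}

\begin{proof}
By cash-invariance, $\rho_{su}(X)=\cE^{g_{su}}_{st}(-X+\theta)$ for $X\in L^2(\F_t)$. The first formula is then~\eqref{eq:gap} on $[s,t]$. For the second, put $X'=-X+\theta$ and apply~\eqref{eq:gap} to $-\gamma=\cE^{g_{st}}_{st}(X'-\theta)-\cE^{g_{su}}_{st}(X')$. The deterministic case follows from~\eqref{eq:det}.
\end{proof}

The sufficient conditions for families in~\cite{DR} require the drivers to increase with the horizon. The exact criterion allows a decrease on $[s,t]$, as long as it is compensated on $[t,u]$.

\begin{example}
The drivers $g_u\equiv1/(1+u)$ strictly decrease with the horizon. Nevertheless $\gamma(s,t,u,X)=\frac{(1+s)(u-t)}{(1+t)(1+u)}$, which is positive for $t<u$.
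\end{example}

\end{document}
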